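\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\def\eps{\varepsilon}
\newcommand{\Sin}{\Sigma^{\rm in}}
\newcommand{\Sout}{\Sigma^{\rm out}}
\newcommand{\N}{\mathbb N_0}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\bf\LARGE Farey trees of mixed-mode oscillations\\[0.2cm] near a folded saddle-node}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
Mixed-mode oscillations are often ordered by Farey arithmetic: between the parameter windows of two periodic patterns lies a window for their concatenation. We derive this law from the canard mechanism. We consider smooth three-dimensional systems with two or three time scales, in which a global return brings orbits close to the strong canard of a folded node with small eigenvalue ratio. Locally, we compute the passage through the fold region in $C^1$, uniformly in the two small parameters and up to any algebraically small distance from the secondary canards. Globally, we prove that the rescaled return map converges to a universal piecewise affine map, whose slope $\rho$ is computed from the singular limit. For $0<\rho\le1/2$ every pattern of the Farey tree is realized by a stable limit cycle, in an explicit parameter window. For $0<\rho<1/3$ the firing number converges to a complete devil's staircase. For $-1<\rho<0$ the tree is replaced by hysteresis. We also find horseshoes in which the numbers of small oscillations can be prescribed freely. The hypotheses are verified for a singular Hopf model and for the Koper model.

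\medskip
\noindent\textbf{Keywords:} Slow-fast systems, mixed-mode oscillations, secondary canards, folded saddle-node, blow-up, Farey tree, devil's staircase.

\medskip
\noindent\textbf{AMS Classification:} 34C23, 34C26, 34C28, 34E13, 34E17, 37E05.

\section{Introduction}
A mixed-mode oscillation (MMO) is described by its \emph{signature} $1^{n_0}1^{n_1}\cdots$, where $n_i$ counts the small oscillations between two successive large ones. We call the average of the $n_i$ the \emph{firing number}. Maselko and Swinney \cite{MS} found that the periodic signatures of the Belousov--Zhabotinskii reaction obey Farey arithmetic. Between two neighboring patterns one meets their concatenation, and the firing number traces a devil's staircase. Farey sequences have since been seen in many experiments and models, among them the model of Koper \cite{Ko}; see the review \cite{Rev}.

The main geometric explanation of MMOs combines a folded singularity with a global return \cite{Mi,BKW}. Near a folded node, the attracting and repelling slow manifolds intersect in a \emph{strong canard} and in \emph{secondary canards} \cite{SW01,We}. These cut the attracting manifold into \emph{sectors of rotation}, on each of which the number of small oscillations is constant. The folded saddle-node, where the eigenvalue ratio tends to zero, is analyzed in \cite{Gu,KW}. If the return lands well inside a sector, there is a stable cycle with signature $1^k$ \cite{BKW}.

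All the Farey patterns lie between these simple ones. To explain them one has to understand how an orbit passes from one sector to the next. Krupa, Vidal, Desroches and Cl\'ement \cite{KVDC} pointed out that a detailed analysis of this passage was missing, and that it should involve chaos. They treated a phantom burster, in which a long contracting phase suppresses complicated behavior. For smooth slow-fast models the evidence for Farey trees is numerical, or rests on model maps \cite{RIS,Ku}. The theory of such maps is well developed: Farey trees are typical of discontinuous interval contractions \cite{Ke,GAK,LN}.

The work closest to ours is that of Krupa, Popovi\'c and Kopell \cite{KPK}. For a prototypical system with three time scales, they followed orbits one small oscillation at a time, as perturbations of an integrable system. They computed the sectors, reduced the return map to one dimension and deduced which patterns can occur. We borrow their loop-by-loop point of view. In our notation their system has $\rho=1$, where the leading order map does not contract.

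In this article we study the general system
\begin{equation}\label{sys}
\eps\dot x=f,\qquad \dot y=g,\qquad \dot z=\mu+\beta h,\qquad \mu=\delta\varphi(a).
\end{equation}
Here $f,g,h$ are $C^\infty$ functions of $(x,y,z,\eps,\delta,a)$, the function $\varphi$ is smooth and positive, $0<\eps,\delta\ll1$, and $a$ is a control parameter near $0$. There are two cases. If $\beta=1$, the system has two time scales and $\delta$ unfolds a folded saddle-node of type II. If $\beta=\delta$, it has three time scales.

Our main result is that, in both cases, the rescaled return map converges to
\begin{equation}\label{F}
F(s)=\sigma+\rho\,\bigl(s-2n(s)\bigr),\qquad n(s)=\max(0,\lceil s\rceil),
\end{equation}
where $\sigma$ is an affine function of $a$ and $n(s)$ is the number of small oscillations. The way in which one pattern gives way to the next thus depends on the single number $\rho$. To our knowledge, this is the first derivation of the whole Farey tree, and of its devil's staircase, from a folded singularity of a smooth differential equation.

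Section \ref{sec-set} contains the hypotheses and the main result, Theorem \ref{main}. Section \ref{sec-loc} treats the passage near the folded node (Theorem \ref{loc}). In \S\ref{sec-glob} we add the global return and prove Theorem \ref{main}. Two models are treated in \S\ref{sec-ex}, and \S\ref{sec-con} discusses what is left open.

\section{A folded saddle-node with a global return}\label{sec-set}

\subsection{The folded singularity and the singular cycle}
Give weight one to $x,z$ and weight two to $y,\eps$. We write $O_j$ for a smooth function whose Taylor expansion in these four variables has only terms of weight at least $j$, for all $(\delta,a)$.
\begin{description}
\item[(H1)] $f=x^2-y+O_3$, \quad $g=x-z+O_2$, \quad $h=O_1$.
\end{description}
This is the usual local form, up to a change of coordinates. The critical manifold $f=0$ is close to $y=x^2$ and attracts for $x<0$. The desingularized reduced system has linear part $x'=z-x$, $z'=-2\mu x$. Its eigenvalues are $-m$ and $-(1-m)$, where $m$ is the small root of $m(1-m)=2\mu$. So the origin is a folded node with eigenvalue ratio
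\[
\nu=\frac{m}{1-m}=2\mu+O(\mu^2).
\]
The branch in $x<0$ of its strong stable manifold is the \emph{singular strong canard}. It is also defined for $\delta=0$.
\begin{description}
\item[(H2)] For $\eps=\delta=a=0$ there is a simple closed singular orbit $\Gamma$, made of finitely many fast jumps and slow arcs. It leaves the origin along the fast fiber $x>0$. Each jump lands at a point where $f_x<0$, and $f_x<0$ along the following arc except at its end. The last arc ends with the singular strong canard. The others end at regular jump points, where $f_x=0$, $f_{xx}\ne0$ and $f_y\dot y+f_z\dot z\neq0$.
\end{description}
A cubic critical manifold gives the standard example. For a small fixed $R_0$ we take small sections across $\Gamma$,
\[
\Sin\subset\{y=R_0^2,\ x<0\},\qquad \Sout\subset\{x=R_0\},
\]
on its last and its first piece respectively.

\subsection{Constraints on the parameters}
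We attach two quantities to $\Gamma$. The first is its \emph{multiplier} $\rho_0$. Linearize the singular flow along $\Gamma$. A variation of $z$ in $\Sout$ produces a variation of $z$ in $\Sin$. From there to the origin, with $y$ as independent variable, this variation is multiplied by a factor $\chi\in(0,\infty)$, given explicitly in \S\ref{sec-K1}. The total factor is $\rho_0$. If $\beta=\delta$, then $z$ is constant along the singular flow and $\rho_0=\chi=1$.

The second quantity, $D(a)$, measures by how much the return misses the strong canard when $\eps=\delta=0$. If $\beta=1$, it is the $z$-coordinate in $\Sin$ of the singular strong canard, minus that of the singular orbit issued from the origin. If $\beta=\delta$, the cycle persists as a cycle $\Gamma_a$ in the plane $z=0$, and we put
\[
D(a)=-\oint_{\Gamma_a}(\varphi+h)\,dt .
\]
\begin{description}
\item[(H3)] $D(0)=0$, \ $D'(0)\neq0$ \ and \ $\rho_0\neq0$.
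\item[(H4)] $\beta\sqrt\eps\le\delta^{1+\gamma}$ for some fixed $\gamma\in(0,1)$.
\end{description}
Hypothesis (H3) places $a=0$ on the boundary between relaxation oscillations and MMOs. With three time scales, (H4) only asks that $\eps$ be bounded by some positive power of $\delta$. With two time scales, it asks that $\delta$ be somewhat larger than $\sqrt\eps$.

\subsection{The return map and the reduced map}
Let $S_a$ and $S_r$ be the attracting and repelling slow manifolds, as fixed in \S\ref{sec-bu}. Let $z_c$ be the $z$-coordinate of the strong canard in $\Sin$. Put
\begin{equation}\label{Delta}
L=\log(1/\delta),\qquad P=\sqrt{2L},\qquad \Delta=\chi^{-1}\mu P\,\eps^{(1-\nu)/2}.
\end{equation}
On $\Sin$ we use the coordinates
\[
s=(z_c-z)/\Delta,\qquad \eta=e^{c_0/\eps}\xi,
\]
where $\xi$ is the signed distance from $S_a$ in the $x$-direction and $c_0>0$ is a small constant. All orbits that return along $\Gamma$ have $|\eta|\le1$. We will see that the $k$th secondary canard lies at $s_k=k+o(1)$, with $s_0=0$. For a half-integer $K>0$ and any $A>0$ let
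\[
B=\{|s|\le K,\ |\eta|\le1\},\qquad B_A=\{(s,\eta)\in B:\ |s-s_k|\ge\delta^A\text{ for }0\le k<K\}.
\]
We denote the first return map to $\Sin$ by $\Pi=(\Pi^s,\Pi^\eta)$.

The idea behind \eqref{F} is as follows. In suitable units, $z$ grows by $2$ during each small oscillation, and the signed distance to $S_r$ drops by $z$ at each passage through the fold. An orbit that arrives with $z=-s$ is then at distance $(j+1)(s-j)$ from $S_r$ after $j$ oscillations. It escapes as soon as this is negative, that is, when $j=n(s)$.

The \emph{Farey signature} of a rational $\theta\ge0$ is the periodic sequence
\[
n_i=\lfloor(i+1)\theta\rfloor-\lfloor i\theta\rfloor .
\]
Its firing number is $\theta$. The signature of the mediant of two Farey neighbors is the concatenation of their signatures \cite{GAK}. We define the windows
\[
I_0=(-\infty,0),\qquad I_k=\bigl((1+\rho)k-1+\rho,\ (1+\rho)k\bigr)\quad(k=1,2,\dots).
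\]
For $0<\rho<1$ and $\theta=k+p/q$, with $0<p/q<1$ in lowest terms, $I_\theta$ is the open interval with
\begin{equation}\label{win}
\text{right end }\ (1+\rho)k+2(1-\rho)^2\sum_{j\ge1}\rho^{j-1}\Bigl\lfloor\frac{jp}{q}\Bigr\rfloor
\quad\text{and length }\ \frac{2(1-\rho)^2\rho^{q-1}}{1-\rho^q}.
\end{equation}

\subsection{Statement of the main theorem}
We let $\delta\to0$, with $\eps=\eps(\delta)$ such that
\begin{equation}\label{rho}
\rho_0\,\eps^{\delta\varphi(0)}\longrightarrow\rho\neq0 .
\end{equation}
For instance, $\rho=\rho_0$ if $\eps$ is a power of $\delta$. We rescale the control parameter by
\begin{equation}\label{scale}
a=a_*(\delta)+\sigma\,C_*\,\frac{\delta}{\beta}\sqrt{\eps\log(1/\delta)},\qquad C_*=\frac{\sqrt2\,\varphi(0)\rho_0}{\chi\rho D'(0)}.
\end{equation}

\begin{theorem}\label{main}
Assume (H1)--(H4) and \eqref{rho}. There is a function $a_*(\delta)\to0$ such that the following holds for fixed $\sigma$, fixed large $K$ and $A$, and all sufficiently small $\delta$.
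\begin{enumerate}
\item[(i)] \emph{Universal limit.} As $\delta\to0$, $\Pi$ converges to $(F,0)$ in $C^1$ on compact subsets of $B\setminus\{s\in\N\}$. There the orbit of $(s,\eta)$ makes $n(s)$ small oscillations before its next large one.
\item[(ii)] \emph{Attractors.} Let $|\rho|<1$. For $\sigma$ outside a closed set $E$ of Hausdorff dimension zero, $F$ has finitely many periodic orbits. Each gives a stable limit cycle of \eqref{sys} with the same signature. Together these attract all of $B$ except a set of area $o(1)$. If $\sigma$ also avoids a countable set, every orbit that stays in $B_A$ and is not attracted by one of these cycles has a positive Lyapunov exponent.
\item[(iii)] \emph{Farey tree.} Let $0<\rho\le1/2$. For every rational $\theta\ge0$ and $\sigma\in I_\theta$, system \eqref{sys} has a stable limit cycle with the Farey signature of $\theta$. The windows $I_\theta$ are disjoint, are ordered as the $\theta$, and cover almost all of $\mathbb R$.
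\item[(iv)] \emph{Devil's staircase.} Let $0<\rho<1/3$ and $\sigma\in I_\theta$. Then $\sigma\notin E$, and the cycle in (iii) is the only cycle in (ii). So all initial points in $B$, outside a set of area $o(1)$, have firing number $\theta$.
\item[(v)] \emph{Hysteresis.} Let $-1<\rho<0$. The cycles in (ii) are exactly the cycles $1^k$ with $\sigma\in I_k$. Consecutive windows overlap in an interval of length $2|\rho|$.
\item[(vi)] \emph{Chaos.} Let $J\subset\N$ be finite, with $\rho(\sigma-\rho j-i)>0$ for all $i,j\in J$. Then $\Pi$ has a hyperbolic set which the signature conjugates to the full shift on $J$. In particular, if $\rho>0$ and $\sigma>(1+\rho)k$, every sequence in $\{0,\dots,k\}^{\mathbb Z}$ is the signature of an orbit.
\end{enumerate}
\end{theorem}

The proof allows $\sigma$ in \eqref{scale} to be replaced by any quantity tending to $\sigma$. Hence (iii) and (iv) are uniform on compact subsets of the windows, and any finite part of the Farey tree is present, in the right order, once $\delta$ is small. The thresholds $1/3$ and $1/2$ are sharp for $F$; see \S\ref{sec-F}.

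\section{The passage near the folded node}\label{sec-loc}
In this section we use only (H1) and (H4). Unless stated otherwise, $o(1)$ refers to $(\delta,a)\to0$ and is uniform in all $\eps$ allowed by (H4). The letters $c,C$ denote positive constants, which may depend on $K$ and $A$.

We call a quantity \emph{negligible} if it is $O(\delta^c)$, and \emph{exponentially small} if it is $O(e^{-c/\eps})$. A negligible quantity stays negligible when multiplied by $e^{CL^{3/4}}$. Put $r=\sqrt\eps$. Since $r\log(1/r)$ increases for small $r$, (H4) gives
\begin{equation}\label{small}
r\le\delta^\gamma,\qquad \frac{\beta r}{\mu}\log\frac1r=O(\delta^\gamma L).
\end{equation}
In particular, exponentially small quantities absorb all powers of $1/\eps$ and $1/\delta$.

\subsection{Statement of the local result}
Define
\[
\Lambda(u)=\Bigl(1+\frac{\log(1/|u|)}{L}\Bigr)^{1/2}.
\]
Thus $\Lambda(u)\to1$ for fixed $u\ne0$, while $\Lambda(\pm\delta^\alpha)=\sqrt{1+\alpha}$. A \emph{small oscillation} is one turn around the $z$-axis near the origin.

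\begin{theorem}\label{loc}
Fix $K$ and $A$. For each integer $0\le k<K$ there is $s_k=k+o(1)$, with $s_0=0$, such that the orbit of $(s_k,0)$ makes $k$ small oscillations and then lies in $S_r$. The manifolds $S_a$ and $S_r$ intersect transversally along it.

Let $(s,\eta)\in B_A$, let $s_k$ be nearest to $s$, and put $u=s-s_k$. Set $(n,\iota)=(k,1)$ if $u<0$ and $(n,\iota)=(k+1,2)$ if $u>0$. The orbit of $(s,\eta)$ makes $n$ small oscillations and reaches $\Sout$ at
\[
y=\eps Y_e,\qquad z=rW_c+r\mu P\,w_e .
\]
Here $W_c=O(r+\delta)$ does not depend on $(s,\eta)$, and
\begin{align}
w_e&=2n+1-s+\iota\,(\Lambda(u)-1)+o(1), & Y_e&=O(\log(1/\eps)),\label{we}\\
\partial_sw_e&=-1+o(1)-\frac{\iota+o(1)}{2L\Lambda(u)\,u}, & \partial_sY_e&=O(1/|u|).\label{dwe}
\end{align}
The derivatives with respect to $\eta$ are exponentially small.
\end{theorem}

In particular the first sectors of rotation all have width $(1+o(1))\Delta$. Formula \eqref{Delta} contains both the scale $\eps^{(1-\nu)/2}$ of \cite{BKW} and, for $\delta=\eps$, the scale $\eps^{3/2}\sqrt{\log(1/\eps)}$ of \cite{KPK}.

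\subsection{Blow-up}\label{sec-bu}
We use the standard blow-up \cite{SW01,KVDC}. Chart $K1$ is
\[
x=Rx_1,\qquad y=R^2,\qquad z=Rz_1,\qquad\eps=R^2\eps_1 .
\]
Here $f=R^2(x_1^2-1+Rf_1)$, $g=Rg_1$ and $h=Rh_1$, with smooth $f_1,g_1,h_1$ and $g_1=x_1-z_1+O(R)$. After a change of time,
\begin{equation}\label{K1}
\begin{aligned}
x_1'&=x_1^2-1+Rf_1-\tfrac12\eps_1x_1g_1, & R'&=\tfrac12R\eps_1g_1,\\
z_1'&=\eps_1(\mu+\beta Rh_1-\tfrac12z_1g_1), & \eps_1'&=-\eps_1^2g_1 .
\end{aligned}
\end{equation}
The equilibria $x_1=\mp1$, $R=\eps_1=0$ have the single nonzero eigenvalue $\mp2$. Treating $\delta$ and $a$ as variables, we obtain $C^5$ center manifolds
\[
x_1=M_{a,r}(R,z_1,\eps_1,\delta,a)=\mp1+O(R+\eps_1).
\]
They are defined for $R\le2R_0$, $\eps_1\le\eps_0$ and $z_1$ in a fixed small interval around $0$. Their slices $R^2\eps_1=\eps$, extended by the flow, are $S_a$ and $S_r$.

Chart $K2$ is $x=rX$, $y=r^2Y$, $z=rW$, $t=r\tau$. It gives
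\begin{equation}\label{K2}
X'=X^2-Y+rf_2,\qquad Y'=X-W+rg_2,\qquad W'=\mu+\beta rh_2 .
\end{equation}
The functions $f_2,g_2,h_2$ and their derivatives grow at most polynomially in $(X,Y,W)$. For $r=\delta=W=0$ and $v=Y-X^2+\frac12$ we get the integrable system
\begin{equation}\label{int}
X'=\tfrac12-v,\qquad v'=2Xv,\qquad X^2+v-\tfrac12\log|v|={\rm const}.
\end{equation}
Orbits with $v>0$ are closed, and orbits with $v<0$ escape. We will use $K2$ for $|X|\le2X_*$, where $X_*=L^{3/4}$.

\begin{lemma}\label{graphs}
For $|W|\le\delta^{\gamma/2}$, the manifolds $S_a$ and $S_r$ contain graphs $Y=Y_a(X,W)$ and $Y=Y_r(X,W)$ over $-2X_*\le X\le1$ and $-1\le X\le2X_*$ respectively. Their derivatives up to order two are $O(L^C)$. The functions $Y_{a,r}-X^2+\frac12$ and their first two $X$-derivatives are negligible. Moreover
\begin{equation}\label{split}
\partial_W(Y_a-Y_r)(0,W)=-\sqrt{2\pi}+o(1),
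\end{equation}
and $(Y_a-Y_r)(0,\cdot)$ has a unique zero $W_c$. Both $W_c$ and $\partial_aW_c$ are $O(r+\delta)$.
\end{lemma}

\begin{proof}
For $Y\ge1/\eps_0$ the manifolds are
\[
X=\sqrt Y\,M_{a,r}(r\sqrt Y,\ W/\sqrt Y,\ 1/Y,\ \delta,\ a).
\]
The derivatives of the right side in $(Y,W,r,\delta,a)$ are bounded by powers of $Y$. For $W=r=\delta=0$ these curves are orbits of \eqref{int} with $v=o(X^2)$ at infinity. The first integral then forces $v=0$, so $X=\mp\sqrt{Y+1/2}$. Since $W,r,\delta$ are negligible, the mean value theorem and inversion in $Y$ give the estimates for large $|X|$. The remaining part is reached by the flow in bounded time, because $X'=\frac12$ on $v=0$. In particular $Y_{a,r}(0,W)$ are $C^4$ in $(W,r,\delta,a)$, and they coincide for $W=r=\delta=0$.

At these values, invariance shows that $\psi=\partial_WY_{a,r}$ solves $\psi_X=4X\psi-2$. It grows polynomially as $X\to\mp\infty$, so $\psi(0)=\mp\sqrt{\pi/2}$. This gives \eqref{split}, and the implicit function theorem gives $W_c$.
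\end{proof}

The orbit in $S_a$ through $X=0$, $W=W_c$ is the strong canard. On the section $\Sigma^f=\{X=0,\ Y<0\}$ we use the coordinates
\[
V=\frac{Y-Y_r(0,W)}{\sqrt{2\pi}\,\mu P},\qquad w=\frac{W-W_c}{\mu P}.
\]
In them $S_r$ is the line $V=0$. By \eqref{split}, $S_a$ is a curve through the origin with slope $-1+o(1)$.

\subsection{The approach to the fold in chart $K1$}\label{sec-K1}

\begin{lemma}\label{entry}
The transition from $B$ to $\Sigma^f$ is $(V,w)=(s,-s)+o(1)$ in $C^1$, with exponentially small $\eta$-derivatives. Moreover, as $\delta\to0$, the function $Z_c=(z_c-rW_c)/\beta$ converges in $C^1$ on a fixed neighborhood of $a=0$. For $\beta=1$ its limit is the $z$-coordinate of the singular strong canard in $\Sin$. For $\beta=\delta$ it is $-\int(\varphi+h)\,dt$, taken along $\Gamma_a$ from $\Sin$ to the origin.
\end{lemma}

\begin{proof}
\emph{Orbits in $S_a$.} Follow backwards the orbit in $S_a$ that crosses $X=0$ at $W$, where $|W|\le\delta^{\gamma/2}$. It reaches $R=R_1:=r/\sqrt{\eps_0}$ in bounded time $\tau$. Meanwhile $W$ changes by $O(\mu+\beta r)=O(\delta)$, in $C^1$ with respect to $(W,a)$. For $R_1\le R\le R_0$ the orbit solves
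\begin{equation}\label{zR}
\frac{dz}{dR}=\Phi:=\frac{2(\mu+\beta Rh_1)}{g_1},\qquad g_1=-1-z_1+O(R+\eps_1),
\end{equation}
with $x_1=M_a$ inserted. Hence $|z_1|\le o(1)+CR$, and the orbit stays in the chart if $R_0$ is small.

Put $\tilde z=z+mR$. Since $m-2\mu/(1+z_1)=m(z_1+m)/(1+z_1)$, we have
\[
\Bigl|\frac{d\tilde z}{dR}\Bigr|\le\frac{|\tilde z|}{2R}+C\Bigl(R+\frac{R_1^2}{R^2}\Bigr).
\]
Gronwall's inequality gives $z_1=-m+O(R+\sqrt{R_1/R})$. As $2\mu/(1-m)^2=\nu$, it follows that
\begin{equation}\label{Phiz}
\Phi_z=\frac\nu R\Bigl(1+O\bigl(R+\sqrt{R_1/R}\bigr)\Bigr)+\beta\,\partial_{z_1}\frac{2h_1}{g_1}.
\end{equation}
The integral of the first term over $[R_1,R_0]$ is $\frac\nu2\log(1/\eps)+O(\delta)$. The second term is bounded.

As $\delta\to0$, every limit of $z(R)$ solves \eqref{zR} with $\eps=\delta=0$ and is $O(R^2)$. That equation is Lipschitz in $z$, uniformly down to $R=0$. So the limit is unique, and it is the singular strong canard. Along this canard, for $a=0$,
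\[
\log\frac1\chi=\int_0^{R_0}\Bigl(\beta\,\partial_{z_1}\frac{2h_1}{g_1}\Bigr)\Big|_{\eps=\delta=0}\,dR
\]
by the definition of $\chi$. Dominated convergence now gives
\[
\partial_Wz(R_0)=(1+o(1))\,\chi^{-1}r\,\eps^{-\nu/2}=(1+o(1))\,\frac{\Delta}{\mu P}.
\]
Thus $w=-s+o(1)$ and $V=s+o(1)$ in $C^1$ when $\eta=0$.

\emph{Orbits near $S_a$.} Put $\xi_1=x_1-M_a$ and take $\log(R_0/R)$ as time. Then $\xi_1'=-b_1\xi_1/\eps_1$ and $z_1'=b_2$, where $b_1,b_2$ are bounded in $C^2$ and $b_1\ge c$. So $\xi_1$ stays exponentially small. In the variational equation the only unbounded coefficient is a negative diagonal one, and $\partial\xi_1'/\partial z_1$ is exponentially small. The time interval has length $O(\log(1/\eps))$, so variations grow at most by a factor $\eps^{-C}$. Hence the transition map is exponentially close in $C^1$ to its restriction to $\eta=0$.

\emph{Dependence on $a$.} Along the strong canard put $Z=(z-rW_c)/\beta$. Both $Z$ and $\partial_aZ$ are $O(r)$ at $R_1$, and
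\[
\frac{dZ}{dR}=\frac\Phi\beta,\qquad
\frac{d}{dR}\,\partial_aZ=\Phi_z\,\partial_aZ+\frac{\Phi_a}{\beta}+\frac{r\Phi_z}{\beta}\,\partial_aW_c .
\]
The terms $\Phi/\beta$ and $\Phi_a/\beta$ are bounded and converge for each $R>0$. The last term is $O(r+\delta)$, because $|\Phi_z|\le C\beta/R$ and $r\le R$. By \eqref{Phiz}, $\exp\int_R^{R_0}\Phi_z$ converges for each $R>0$ and is at most $CR^{-1/2}$. Dominated convergence applies along every convergent sequence of values of $a$. So $Z_c$ and $\partial_aZ_c$ converge uniformly, and the limit of $\int\Phi/\beta\,dR$ is the one stated.
\end{proof}

\subsection{One oscillation, and the escape, in chart $K2$}
Consider the orbit of \eqref{int} that starts at $X=0$, $v=\pm e^{-\ell}$, with $L/2\le\ell\le CL$. For the plus sign, let $T_+(\ell)$ be its half period. For the minus sign, let $T_-(\ell)$ be the time it needs to reach $X=X_*$.

\begin{lemma}\label{times}
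$T_\pm(\ell)=\sqrt{2\ell}+o(1)$ and $T_\pm'(\ell)=(1+o(1))/\sqrt{2\ell}$.
\end{lemma}

\begin{proof}
Split the orbit at $|v|=1$. On the first part write $\log|v|=-\ell(1-\vartheta)$ with $0\le\vartheta\le1$. The first integral gives
\[
X^2=\tfrac12\ell\vartheta\,(1\mp\psi),\qquad \psi=2\int_0^1e^{-\ell(1-\vartheta t)}\,dt .
\]
This part therefore takes the time $\sqrt{\ell/2}\int_0^1\vartheta^{-1/2}(1\mp\psi)^{-1/2}d\vartheta$. We have $|\partial_\ell\psi|\le\psi$. Also $\psi\le2e^{-\ell/2}$ for $\vartheta\le\frac12$, and $\psi\le4e^{-\ell(1-\vartheta)}/\ell$ for $\vartheta\ge\frac12$. So this time is $\sqrt{2\ell}+O(\ell^{-3/2})$ in $C^1$.

The second part starts at $X=X_1$, where $X_1^2=\ell/2\mp1\pm e^{-\ell}$. With $X=X_1\vartheta$ we have
\[
|v|\mp\tfrac12\log|v|=1+X_1^2\,|1-\vartheta^2| .
\]
Hence $|v|$ is comparable to the right side, and $X_1\partial_{X_1}v=O(|v|)$. The time is $\tau_2=X_1\int d\vartheta/|v-\frac12|$, taken over $[0,1]$ or over $[1,X_*/X_1]$. It follows that $\tau_2=O(X_1^{-1}\log X_1)$ and $X_1\partial_{X_1}\tau_2=O(\tau_2+1/X_*)$. Thus $\tau_2=o(1)$ and $\partial_\ell\tau_2=o(1/\ell)$.
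\end{proof}

\begin{lemma}\label{loop}
Fix $C$ and $A'$. Let $(V,w)\in\Sigma^f$, with $\delta^{A'}\le|V|\le C$ and $|w|\le C$.

(a) If $V>0$, the orbit makes one small oscillation and returns to $\Sigma^f$ at $(\bar V,\bar w)$, where
\begin{align*}
\bar w&=w+2\Lambda(V)+o(1), & d\bar w&=(1+o(1))\,dw-\frac{1+o(1)}{L\Lambda(V)}\,\frac{dV}V,\\
\bar V&=V-\bar w+o(1), & d\bar V&=(1+o(1))\,dV-(1+o(1))\,d\bar w+o(1)\,dw .
\end{align*}

(b) If $V<0$, the orbit goes directly to $\Sout$. In the notation of Theorem \ref{loc},
\begin{align*}
w_e&=w+\Lambda(V)+o(1), & dw_e&=(1+o(1))\,dw-\frac{1+o(1)}{2L\Lambda(V)}\,\frac{dV}V,\\
Y_e&=O(\log(1/\eps)), & dY_e&=O(1)\,dw+O(1)\,\frac{dV}V .
\end{align*}
\end{lemma}

\begin{proof}
The perturbation in \eqref{K2} may be much larger than the distance to $S_r$. We therefore measure that distance from the exact manifold, and on a logarithmic scale.

\emph{Comparison with the integrable system.} For $X\ge-1$ put
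\[
v=Y-Y_r(X,W),\qquad Q=\log|v|,\qquad \omega=(W-W_c)/\mu .
\]
Since $v=0$ is invariant, $Q'=v'/v$ is the mean value, between $Y_r$ and $Y$, of
\[
\partial_XY_r\,(1-r\partial_Yf_2)+r\partial_Yg_2-\beta r\,\partial_WY_r\,\partial_Yh_2 .
\]
By Lemma \ref{graphs} and \eqref{small}, system \eqref{K2} takes the form
\begin{equation}\label{toda}
X'=\tfrac12\mp e^Q,\qquad Q'=2X,\qquad\omega'=1,
\end{equation}
up to terms that are negligible in $C^1$ with respect to $(X,Q,\omega)$. This holds for $X\le2X_*$, $|v|\le L^2$ and $|\omega|\le L$.

The orbit starts at $X=0$, $Q=-\ell$, $\omega=Pw$, where
\begin{equation}\label{ell}
\ell=L\Lambda(V)^2+O(\log L),\qquad d\ell=-dV/V .
\end{equation}
In a unit tube around the corresponding solution of \eqref{toda}, the vector field has first derivatives $O(1+|v|)$ and second derivatives $O(L^2)$. Since $v=\frac12-X'$ has constant sign, $\int(1+|v|)\,d\tau=O(L^{3/4})$ up to time $T_\pm$. Gronwall's inequality, applied to the equation and to its variational equation, thus loses only a factor $e^{CL^{3/4}}$. The final section, $X=0$ or $X=X_*$, is crossed with $|X'|\ge\frac14$. So the true transition map is negligibly close in $C^1$ to that of \eqref{toda}.

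\emph{Proof of (a).} After half a turn we have $X=0$ and $v\ge1$. There we replace $Y_r$ by $Y_a$ in the definition of $v$. This changes $Q$ negligibly in $C^1$. The same comparison then applies in $X\le0$. The orbit returns to $\Sigma^f$ with
\[
\log(Y-Y_a)=-\ell,\qquad \omega=Pw+2T_+(\ell),
\]
up to errors that are negligible in $C^1$ with respect to $(\ell,w)$. Lemma \ref{times} and \eqref{ell} give the formulas for $\bar w$. Those for $\bar V$ follow from $Y-Y_r=(Y-Y_a)+(Y_a-Y_r)$ and \eqref{split}.

\emph{Proof of (b).} At $X=X_*$ we have $\omega=Pw+T_-(\ell)$, with an error of the same kind. The first integral gives $Y=O(L)$ and $dY=O(1)\,d\ell+o(1)\,dw$ there.

For $X_*\le X\le R_0/r$ we use $X$ as time. Suppose that $|Y|\le X^2/4$ and $|W|\le1$. Then (H1) gives, for small $R_0$,
\[
X'\ge X^2/2,\qquad Y'=O(X),\qquad \omega'=1+O(\beta rX/\mu).
\]
It also shows that the $Y$-derivatives of $X',Y',\omega'$ are $O(1),O(1/X),O(1/X)$, and that their $W$-derivatives are $O(X),O(1),O(1)$. By the displayed bounds, $Y$ changes by $O(\log X)$, and $\omega$ changes by $o(1)$ in view of \eqref{small}. So the supposed bounds persist up to $\Sout$.

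The functions $dY/dX$ and $d\omega/dX$ have $Y$-derivatives $O(X^{-3})$ and $\omega$-derivatives $O(\mu X^{-2})$. In the variables $(Y,\omega)$, the derivative of this last transition is therefore the identity plus $O(X_*^{-2})=O(L^{-3/2})$. This error is small compared with $T_-'(\ell)$, and (b) follows.
\end{proof}

\subsection{Proof of Theorem \ref{loc}}
Let $(V_j,w_j)$ be the point at which the orbit of $(s,\eta)$ crosses $\Sigma^f$ after $j$ small oscillations. We claim that
\begin{equation}\label{ind}
w_j=2j-s+o(1),\qquad V_j=(j+1)(s-j)+o(1)\qquad\text{in }C^1,
\end{equation}
on all of $B$ if $j=0$ and for $s\ge j-\frac23$ if $j\ge1$. The case $j=0$ is Lemma \ref{entry}. For $s\ge j+\frac13$, \eqref{ind} gives $V_j\ge\frac14$. Lemma \ref{loop}(a) then gives $w_{j+1}=w_j+2+o(1)$ and $V_{j+1}=V_j-w_{j+1}+o(1)$ in $C^1$. This is \eqref{ind} for $j+1$. The maps in Lemma \ref{loop} have derivatives bounded by a power of $1/\delta$, so all $\eta$-derivatives remain exponentially small.

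By \eqref{ind}, $V_k(\cdot,0)$ has a simple zero $s_k=k+o(1)$. This is the required transverse intersection of $S_a$ and $S_r$.

Now let $(s,\eta)\in B_A$, with $s_k$ nearest to $s$. Then $V_k=(k+1+o(1))u$, so
\[
\Lambda(V_k)=\Lambda(u)+o(1),\qquad \partial_sV_k/V_k=(1+o(1))/u .
\]
If $u<0$, Lemma \ref{loop}(b) gives \eqref{we} and \eqref{dwe}. If $u>0$, Lemma \ref{loop}(a) gives
\[
w_{k+1}=2k-s+2\Lambda(u)+o(1),\qquad
\partial_sw_{k+1}=-1+o(1)-\frac{1+o(1)}{L\Lambda(u)\,u},
\]
\[
V_{k+1}=(k+2)(u-1)-2(\Lambda(u)-1)+o(1),\qquad \partial_sV_{k+1}=O\Bigl(1+\frac1{Lu}\Bigr).
\]
Since $u\le\frac12+o(1)$, we have $-C\le V_{k+1}\le-\frac12$. So Lemma \ref{loop}(b) applies at the next step and gives $w_e=w_{k+1}+1+o(1)$. The contribution of $\partial_sV_{k+1}$ to $\partial_sw_e$ carries a factor $O(1/L)$, and is absorbed by the error terms in \eqref{dwe}. The bounds on $Y_e$ follow from the same lemma. \qed

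\section{Proof of Theorem \ref{main}}\label{sec-glob}

\subsection{The global return}
The next lemma belongs to the classical theory of relaxation oscillations \cite{MR,SW04}. We include the argument for the derivatives, because we need it with parameters.

\begin{lemma}\label{ret}
The orbit of $(y,z)\in\Sout$ reaches $\Sin$ with $z$-coordinate $z+\beta G(y,z,a)$. As $\delta\to0$, $G$ converges in $C^1$ to the integral of $\mu/\beta+h$ along the singular orbit. If $c_0$ is small, the value of $\xi$ on arrival is $O(e^{-2c_0/\eps})$ in $C^1$.
\end{lemma}

\begin{proof}
Write $z=z_0+\beta Z$, where $z_0$ is the initial value, and put $U=(y,Z,z_0,\delta,a)$. Since $\dot Z=\mu/\beta+h$, we obtain a smooth system $\eps\dot x=f$, $\dot U=b$. The function $G$ is the final value of $Z$. Uniform convergence of the transition map as $\eps\to0$ is proved in \cite{MR}. Away from the jump points, Fenichel theory \cite{Fe} gives convergence in $C^1$ and exponential attraction to the slow manifolds in $C^1$. It remains to control derivatives in a neighborhood of size $\varrho$ of a jump point.

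Orient $x$ so that $f_Ub>0$ there. Then $\dot x>0$ on entry. This persists, because $\eps\ddot x=f_x\dot x+f_Ub$. Let $(\hat x,\hat U)$ solve the variational equation, and put $\vartheta=\hat x/\dot x$. Then
\[
\eps\dot x\,\dot\vartheta=f_Ub\,(\vartheta_*-\vartheta),\qquad \vartheta_*=\frac{f_U\hat U}{f_Ub},\qquad
\frac{d\hat U}{dt}=b_x\vartheta\,\dot x+b_U\hat U .
\]
On entry the variation is exponentially close to a tangent vector of the slow manifold, so $\vartheta=\vartheta_*+o(1)$. By the first equation, $\vartheta$ stays within $o(1)$ of the range of the earlier values of $\vartheta_*$. Since $\int(\dot x+1)\,dt=O(\varrho)$, it follows that $\hat U$ and $\vartheta$ change by $O(\varrho)+o(1)$.

On an exit section $x={\rm const}$, the derivative of the transition map is $\hat U-\vartheta b$. Up to $O(\varrho)+o(1)$, this is the projection of the entering $\hat U$ along $b$ onto $\ker f_U$, both taken at the jump point. The singular flow has $\vartheta=\vartheta_*$ and gives the same projection up to $O(\varrho)$. As $\varrho$ is arbitrary, the derivatives converge.
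\end{proof}

\begin{prop}\label{Pi}
Assume (H1)--(H4). Put
\[
\hat D(a)=Z_c-G(0,rW_c,a),\qquad \hat\rho=\rho_0\eps^{\nu/2},\qquad \hat\sigma=\beta\hat D/\Delta-\hat\rho .
\]
Then $\hat D\to D$ in $C^1$ as $\delta\to0$. On $B_A$, in the notation of Theorem \ref{loc},
\begin{align}
\Pi^s&=\hat\sigma+\hat\rho\,\bigl(s-2n-\iota\,(\Lambda(u)-1)+o(1)\bigr),\label{Pi0}\\
\partial_s\Pi^s&=\hat\rho\,\Bigl(1+o(1)+\frac{\iota+o(1)}{2L\Lambda(u)\,u}\Bigr).\label{Pi1}
\end{align}
The function $\Pi^\eta$, its first derivatives and $\partial_\eta\Pi^s$ are exponentially small.
\end{prop}

\begin{proof}
The convergence of $\hat D$ follows from Lemmas \ref{graphs}, \ref{entry} and \ref{ret}. Near $(y,z)=(0,rW_c)$, the function $z+\beta G$ has $y$-derivative $O(\beta)$ and $z$-derivative $\rho_0/\chi+o(1)$. Since $r\mu P/\Delta=\chi\eps^{\nu/2}$, we obtain
\[
\Pi^s=\frac{\beta\hat D}{\Delta}-\hat\rho\,\Bigl((1+o(1))\,w_e+O(\beta r/\mu)\,Y_e\Bigr),
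\]
and the same relation holds between the differentials. By \eqref{small}, the last term in the bracket is negligible, and its $s$-derivative is a negligible multiple of $1/u$. Now apply Theorem \ref{loc} and Lemma \ref{ret}.
\end{proof}

\subsection{Dynamics of the reduced map}\label{sec-F}
Let $0<|\rho|<1$. A \emph{generalized orbit} of $F$ may use either of the symbols $n=j$ and $n=j+1$ at a point $j\in\N$. Limits of generalized orbits are generalized orbits. If $K>(|\sigma|+2)/(1-|\rho|)$, then $[-K,K]$ is mapped into its interior and contains every bounded bi-infinite generalized orbit.

Let $\Omega$ be the union of these orbits. It is compact, and by compactness it attracts the generalized orbits in $[-K,K]$ uniformly. Let $E$ be the set of $\sigma$ for which $\Omega$ meets $\N$. It is closed. Let $E'$ be the set of $\sigma$ for which some generalized orbit visits $\N$ twice. It is countable, since the two integers and the symbols in between determine $\sigma$.

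The next two lemmas adapt known facts on piecewise affine contractions to $F$. For the first, compare Gaiv\~ao \cite{Ga}. The series in the second is the classical one for contracted rotations \cite{LN}.

\begin{lemma}\label{dim}
The set $E$ has Hausdorff dimension zero. For $\sigma\notin E$, the set $\Omega$ is a finite union of periodic orbits.
\end{lemma}

\begin{proof}
Fix $\sigma_0\notin E'$ and $N\ge1$. For $\sigma=\sigma_0$, each point has at most two itineraries of length $N$. By compactness there is $\varrho>0$ with the following property: the generalized orbits that start in a given subinterval of $[-K,K]$ of length $\varrho$, for all $|\sigma-\sigma_0|\le\varrho$, have at most two itineraries of length $N$.

Two orbits with the same itinerary stay $\varrho$-close if their initial points are $\varrho/2$-close and their parameters are $(1-|\rho|)\varrho/2$-close. So at most $C2^l$ itineraries of length $lN$ occur for $|\sigma-\sigma_0|\le\varrho$. If $\sigma\in E$, some orbit segment of length $lN$ ends at an integer. This integer and the itinerary determine $\sigma$ up to $O(|\rho|^{lN})$. Hence $E$ has dimension at most $\log2/(N\log(1/|\rho|))$ near $\sigma_0$. Countably many such neighborhoods cover $E\setminus E'$, and $N$ is arbitrary.

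Now let $\sigma\notin E$. Cover $\Omega$ by $M$ subsets of diameter less than ${\rm dist}(\Omega,\N)$. Each application of $F$ shrinks them by the factor $|\rho|$, while $F(\Omega)=\Omega$. So $\Omega$ has at most $M$ points, and $F$ permutes them.
\end{proof}

\begin{lemma}\label{farey}
(a) Let $0<\rho\le1/2$. For $\sigma\in I_\theta$, $F$ has a periodic orbit that avoids $\N$ and has the Farey signature of $\theta$. The windows are disjoint and ordered, and cover almost all of $\mathbb R$.

(b) If $0<\rho<1/3$ and $\sigma\in I_\theta$, this orbit is all of $\Omega$.

(c) If $-1<\rho<0$, every periodic orbit of $F$ is a fixed point.
\end{lemma}

\begin{proof}
For any $|\rho|<1$, the branch with symbol $k$ has the fixed point $(\sigma-2\rho k)/(1-\rho)$. It lies in the interior of its sector exactly when $\sigma\in I_k$.

(a) Put $u=s-k$ and $\sigma'=\sigma-(1+\rho)k$. The gap between $I_k$ and $I_{k+1}$ is $0\le\sigma'\le2\rho$. For $|u|<1$, $F$ agrees with
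\[
\tilde F(u)=\sigma'+\rho u-2\rho\,\mathbf 1_{\{u>0\}} .
\]
Let $\alpha=p/q$ and $e_i=\lfloor(i+1)\alpha\rfloor-\lfloor i\alpha\rfloor$. By summation by parts, the periodic solution of $u_{i+1}=\sigma'+\rho u_i-2\rho e_i$ is $u_i=\Upsilon(\{i\alpha\})$, where $\{\cdot\}$ is the fractional part and
\[
\Upsilon(t)=\frac{\sigma'}{1-\rho}-2(1-\rho)\sum_{j\ge1}\rho^j\lceil j\alpha-t\rceil .
\]
The function $\Upsilon$ increases strictly on the multiples of $1/q$. Also $e_i=1$ exactly when $\{i\alpha\}\ge1-\alpha$. So $(u_i)$ is an orbit of $\tilde F$ avoiding $0$ if and only if $\Upsilon(1-\alpha-1/q)<0<\Upsilon(1-\alpha)$. This reads
\[
\sum_{j\ge1}\rho^{j-1}(\lceil j\alpha\rceil-1)<\frac{\sigma'}{2(1-\rho)^2}<\sum_{j\ge1}\rho^{j-1}\lfloor j\alpha\rfloor ,
\]
which is \eqref{win}. For $\alpha<\alpha'$ we have $\lfloor j\alpha\rfloor\le\lceil j\alpha'\rceil-1$. Hence these intervals are disjoint, ordered, and contained in $0<\sigma'<2\rho$. Their lengths add up to $2\rho$, by the identity $\sum_{q\ge1}\phi(q)\rho^q/(1-\rho^q)=\rho/(1-\rho)^2$ for Euler's function $\phi$.

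The largest $u_i$ is the image of a negative point, and the smallest is the image of a positive point. So $\sigma'-2\rho<u_i<\sigma'$. For $\rho\le1/2$ this gives $|u_i|<1$, and $(k+u_i)$ is an orbit of $F$.

(b) Let $n_-$ and $n_+$ be the smallest and largest symbols of a bounded bi-infinite generalized orbit. Suppose that $n_+\ge n_-+2$. All points of the orbit are at most $\sigma-\rho n_-$, so
\[
n_+-1\le\sigma-\rho n_- .
\]
Some point with symbol $n_-$ has a predecessor with positive symbol. Otherwise $n_-=0$, and a point with symbol $0$ would equal $\sigma/(1-\rho)>0$. That point gives $n_-\ge\sigma-\rho(n_++1)$. Subtracting, we find $n_+-n_-\le(1+\rho)/(1-\rho)<2$, a contradiction.

So the orbit uses one symbol or two adjacent ones. If it uses only $k$, it is a fixed point and $\sigma\in\overline{I_k}$. If it uses $k$ and $k+1$, it is a generalized orbit of $\tilde F$. Taking the supremum and the infimum of $u$ then shows that $0\le\sigma'\le2\rho$, and that the orbit lies in $[\sigma'-2\rho,\sigma']$. This settles integer $\theta$.

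For $\theta=k+p/q$, identify the ends of this interval. Then $\tilde F$ is injective and preserves the cyclic order. The $q$ arcs between the points of the orbit in (a) are thus mapped into one another cyclically. One of them, $[u_-,u_+]$, contains $0$. On $[u_-,0]$ and on $[0,u_+]$, the map $\tilde F^q$ is an affine contraction that fixes $u_-$, respectively $u_+$. Hence the periodic orbit attracts all generalized orbits uniformly, and there is no other bi-infinite one.

(c) Here $F(s)=\sigma+|\rho|(2n(s)-s)\ge\sigma$. If a periodic orbit has a point $s\le0$, it stays in the invariant interval $[\sigma,0]$, on which $F$ is affine. Otherwise $2n(s)-s\in[n(s),n(s)+1)$ along the orbit, so $n(s)<n(s')$ implies $F(s)<F(s')$. As $F$ permutes the orbit, it must preserve the set of its points in the lowest sector. So again the orbit lies in one sector, and it is a fixed point.
\end{proof}

Both thresholds are sharp. Let $1/3<\rho<1$, $k\ge1$, and choose $\sigma$ so that $k-\frac12$ is fixed. Then the points $k-\frac12\mp2\rho/(1+\rho)$ form a second stable orbit, with signature $1^{k-1}1^{k+1}$. If $1/2<\rho<1$ and $p/q=1/q$ is small, then $\sigma'$ is small and the smallest $u_i$ is close to $-2\rho<-1$. So for $k\ge1$ this Farey signature does not occur for $F$.

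\subsection{From the reduced map to the flow}
\emph{Proof of (i).} By (H3) and Proposition \ref{Pi}, $\hat D$ has a zero $a_0(\delta)\to0$. Put
\[
a_*=a_0+\rho\,C_*\,(\delta/\beta)\sqrt{\eps L}.
\]
Then $a\to0$ in \eqref{scale}. By \eqref{rho}, $\delta\log(1/\eps)$ is bounded. Since $\nu/2=\delta\varphi(0)+o(\delta)$, we get $\hat\rho\to\rho$. The mean value theorem and \eqref{Delta} give $\beta\hat D(a)/\Delta\to\sigma+\rho$, so $\hat\sigma\to\sigma$. Now (i) follows from \eqref{Pi0} and \eqref{Pi1}.

\medskip\noindent
\emph{Proof of (ii)--(v).} Consider a periodic orbit of $F$ that avoids $\N$. Take the rectangles in $B$ of small half-width $\alpha$ around its points. By (i), $\Pi$ maps each of them into the next as a contraction. This gives a stable limit cycle with the same signature, which attracts these rectangles. With Lemma \ref{farey}(a), this proves (iii).

Let $\sigma\notin E$. Choose $N$ so that every generalized orbit in $[-K,K]$ is within $\alpha/2$ of $\Omega$ from time $N$ on. Fix $\alpha'>0$. For small $\delta$, an orbit of $\Pi$ that keeps a distance $\alpha'$ from $\N$ for $N$ steps follows an orbit of $F$, and so is captured by one of the cycles. Only finitely many points of $[-K,K]$ meet $\N$ within $N$ steps of $F$. Since $\alpha'$ is arbitrary, the points that are not captured have area $o(1)$.

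Suppose also that $\sigma\notin E'$. The orbits of the one-sided limits $F(j\pm)$, $0\le j<K$, then keep a positive distance from $\N$. If $\alpha'$ is small enough, \eqref{Pi0} shows that the points with $|u|\le2\alpha'$ and $\Lambda(u)\le1+\alpha'$ follow one of these orbits, and are captured too.

Now take an orbit in $B_A$ that is never captured. It comes within $\alpha'$ of $\N$ at least once in every $N$ steps. At each such visit $\Lambda(u)>1+\alpha'$, so $|u|<\delta^{2\alpha'}$. By \eqref{Pi1}, $|\partial_s\Pi^s|\ge\delta^{-\alpha'}$ at these visits, and $|\partial_s\Pi^s|\ge|\rho|/2$ at all other steps. The other entries of the Jacobian are exponentially small. So the cone $|d\eta|\le|ds|$ is invariant along the orbit, and its vectors grow exponentially. This proves (ii). Parts (iv) and (v) follow from (ii) and Lemma \ref{farey}(b),(c).

\medskip\noindent
\emph{Proof of (vi).} For $j\in J$ consider the strip
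\[
H_j=\{-\delta^\alpha\le s-s_j\le-\delta^A,\ |\eta|\le1\}.
\]
By \eqref{Pi0}, the values of $\Pi^s$ on its two sides converge to
\[
\sigma-\rho j-\rho(\sqrt{1+\alpha}-1)\qquad\text{and}\qquad\sigma-\rho j-\rho(\sqrt{1+A}-1).
\]
If $\alpha$ is small and $A$ is large, every $i\in J$ lies strictly between these two numbers. So $\Pi(H_j)$ crosses every $H_i$. On the strips $|\partial_s\Pi^s|\ge\delta^{-\alpha/2}$, while $\Pi^\eta$ and the other entries of the Jacobian are exponentially small. As a first return map, $\Pi$ is a diffeomorphism onto its image. These are the Conley--Moser strip and cone conditions \cite{Mo}. The orbits that stay in $\bigcup_jH_j$ therefore form a hyperbolic set, conjugate to the full shift by their itineraries. An orbit starting in $H_j$ makes $j$ small oscillations, so the itinerary is the signature. \qed

\subsection{Loss of the tree under stronger contraction}
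Proposition \ref{Pi} does not require \eqref{rho}. It shows that the tree breaks up if $\eps$ is decreased much further.

\begin{prop}\label{loss}
Assume (H1)--(H4), and let $(\delta,a)\to0$ with $\hat\rho>0$ and $\hat\rho L\to0$. Then eventually no stable cycle in $B_A$ has the signature $1^k1^k1^{k+1}$.
\end{prop}

\begin{proof}
Let $u_1,u_2<0<u_3$ be the successive values of $s-s_k$ on a cycle with this signature. By \eqref{Pi0} they are $O(\hat\rho)=o(1/L)$. In this range $\partial_s\Pi^s$ is comparable to $\hat\rho/(Lu)$. Hence $\Pi^s$ decreases for $u<0$, and $u_3>u_2$ forces $u_2<u_1$. So the image of $u_1$ lies below that of $u_3$. By \eqref{Pi0}, $\Lambda(u_1)\ge2\Lambda(u_3)$, which gives $|u_1|\le\delta^3u_3$. The product of the three slopes is then at least $c\,\delta^{-3}L^{-3}$ in modulus, and the cycle is a saddle.
\end{proof}

\section{Two models}\label{sec-ex}

\subsection{A singular Hopf model}
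Consider a cubic version of the singular Hopf normal form \cite{Gu,Rev},
\[
\eps\dot x=x^2-x^3-y,\qquad \dot y=x-z,\qquad \dot z=\delta-\kappa z+ay,
\]
with $\eps=\delta^3$. Here $\beta=1$, and (H1) and (H4) hold. For $\delta=a=0$ the plane $z=0$ is invariant and contains $\Gamma$. The slow arcs run from $x=1$ to $2/3$ and from $x=-1/3$ to $0$. On them $dt=(2-3x)\,dx$, so $\Gamma$ has period $1$, and $\rho=\rho_0=e^{-\kappa}$. If $\Gamma$ crosses $\Sin$ at time $t_1$, then
\[
D(0)=0,\qquad D'(0)=-\int_0^1e^{\kappa(t-t_1)}y\,dt<0 .
\]
Theorem \ref{main} gives the whole Farey tree for $\kappa\ge\log2$, and the devil's staircase for $\kappa>\log3$.

\subsection{The Koper model}
The Koper model \cite{Ko} is
\[
\eps_K\dot u_1=-\kappa u_2+3u_1-u_1^3-\lambda,\qquad \dot u_2=u_1-2u_2+u_3,\qquad \dot u_3=\delta_K(u_2-u_3).
\]
Its singular geometry with three time scales is described in \cite{KaPK}. Let $\kappa>4$. Put
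\[
x=1-u_1,\qquad y=\frac{2-\lambda-\kappa u_2}3,\qquad z=u_3+\frac{2\lambda+\kappa-4}{\kappa},
\]
and use $\kappa t/3$ as time. With $\eps=\kappa\eps_K/9$, $\delta=9\delta_K/\kappa^2$ and $\varphi=(\lambda+\kappa-2)/3$, we obtain
\[
\eps\dot x=x^2-\frac{x^3}3-y,\qquad \dot y=x-z-\frac6\kappa\,y,\qquad \dot z=\delta\Bigl(\varphi-y-\frac\kappa3\,z\Bigr).
\]
This is \eqref{sys} with $\beta=\delta$, and (H1) holds.

In the plane $z=0$ we have $\dot y>0$ on the arc $2\le x\le3$, because $\kappa>4$, and $\dot y<0$ on the arc $-1\le x<0$. So (H2) holds, with a cycle that does not depend on $\lambda$. Let $T$ be its period and $\bar y>0$ the time average of $y$ along it. Then $D=T(\bar y-\varphi)$, and (H3) holds with $a=\lambda-(2-\kappa+3\bar y)$.

Take $\eps=e^{-\zeta/\delta}$ with $\zeta>0$ fixed, so that $\rho=e^{-\bar y\zeta}$. As $\lambda$ varies, the model displays the whole Farey tree in the limit $\delta\to0$ if $\bar y\zeta\ge\log2$. Its firing number converges to the devil's staircase if $\bar y\zeta>\log3$. If instead $\eps$ is a power of $\delta$, then $\rho=1$ and parts (i) and (vi) apply. In all these regimes the model has horseshoes with any prescribed number of symbols, for small $\delta$ and suitable $\lambda$.

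\section{Conclusion}\label{sec-con}
Near a folded saddle-node, each additional small oscillation delays the orbit by the same amount, to leading order. This produces equal jumps of the return map at the secondary canards. Between the canards the map is affine, with a slope $\rho$ that combines the global return with the contraction $\eps^{\nu/2}$ towards the node. The Farey tree and its staircase follow from these two facts. The horseshoes come from the logarithmic spikes $\Lambda$ beside the canards, and they confirm the chaotic behavior expected in \cite{KVDC}. For $|\rho|<1$ and typical $\sigma$, only a vanishing proportion of the initial conditions avoids the stable cycles.

Our results are asymptotic. The error terms decay slowly, and for a given $\delta$ we obtain only finitely many windows. We treat a bounded number of sectors, and we do not follow orbits that pass within $\delta^A$ of a canard. With two time scales, (H4) excludes $\delta=O(\sqrt\eps)$, where the term $Y_e$ in the proof of Proposition \ref{Pi} is no longer negligible. We have not classified the attractors for $|\rho|\ge1$, nor the transitions at a folded node with fixed eigenvalue ratio. Proposition \ref{loss} suggests that in the latter case most of the Farey tree is absent.

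\begin{thebibliography}{99}
\bibitem{BKW} M.~Br\o ns, M.~Krupa, and M.~Wechselberger. Mixed mode oscillations due to the generalized canard phenomenon. {\em Fields Inst. Commun.}, 49:39--63, 2006.
\bibitem{Rev} M.~Desroches, J.~Guckenheimer, B.~Krauskopf, C.~Kuehn, H.~M. Osinga, and M.~Wechselberger. Mixed-mode oscillations with multiple time scales. {\em SIAM Review}, 54:211--288, 2012.
\bibitem{Fe} N.~Fenichel. Geometric singular perturbation theory for ordinary differential equations. {\em J. Differential Equations}, 31:53--98, 1979.
\bibitem{Ga} J.~P. Gaiv\~ao. Hausdorff dimension of the exceptional set of interval piecewise affine contractions. arXiv:2211.14140, 2022.
\bibitem{GAK} A.~Granados, L.~Alsed\`a, and M.~Krupa. The period adding and incrementing bifurcations: from rotation theory to applications. {\em SIAM Review}, 59:225--292, 2017.
\bibitem{Gu} J.~Guckenheimer. Singular Hopf bifurcation in systems with two slow variables. {\em SIAM J. Appl. Dyn. Syst.}, 7:1355--1377, 2008.
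\bibitem{KaPK} P.~Kaklamanos, N.~Popovi\'c, and K.~U. Kristiansen. Bifurcations of mixed-mode oscillations in three-timescale systems: an extended prototypical example. {\em Chaos}, 32:013108, 2022.
\bibitem{Ke} J.~P. Keener. Chaotic behavior in piecewise continuous difference equations. {\em Trans. Amer. Math. Soc.}, 261:589--604, 1980.
\bibitem{Ko} M.~T.~M. Koper. Bifurcations of mixed-mode oscillations in a three-variable autonomous Van der Pol--Duffing model with a cross-shaped phase diagram. {\em Physica D}, 80:72--94, 1995.
\bibitem{KPK} M.~Krupa, N.~Popovi\'c, and N.~Kopell. Mixed-mode oscillations in three time-scale systems: a prototypical example. {\em SIAM J. Appl. Dyn. Syst.}, 7:361--420, 2008.
\bibitem{KVDC} M.~Krupa, A.~Vidal, M.~Desroches, and F.~Cl\'ement. Mixed-mode oscillations in a multiple time scale phantom bursting system. arXiv:1202.2705, 2012.
\bibitem{KW} M.~Krupa and M.~Wechselberger. Local analysis near a folded saddle-node singularity. {\em J. Differential Equations}, 248:2841--2888, 2010.
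\bibitem{Ku} C.~Kuehn. On decomposing mixed-mode oscillations and their return maps. {\em Chaos}, 21:033107, 2011.
\bibitem{LN} M.~Laurent and A.~Nogueira. Rotation number of contracted rotations. {\em J. Mod. Dyn.}, 12:175--191, 2018.
\bibitem{MS} J.~Maselko and H.~L. Swinney. Complex periodic oscillations and Farey arithmetic in the Belousov--Zhabotinskii reaction. {\em J. Chem. Phys.}, 85:6430--6441, 1986.
\bibitem{Mi} A.~Milik, P.~Szmolyan, H.~L\"offelmann, and E.~Gr\"oller. Geometry of mixed-mode oscillations in the 3-d autocatalator. {\em Int. J. Bifur. Chaos}, 8:505--519, 1998.
\bibitem{MR} E.~F. Mishchenko and N.~Kh. Rozov. {\em Differential Equations with Small Parameters and Relaxation Oscillations}. Plenum Press, 1980.
\bibitem{Mo} J.~Moser. {\em Stable and Random Motions in Dynamical Systems}. Princeton University Press, 1973.
\bibitem{RIS} J.~Ringland, N.~Issa, and M.~Schell. From U sequence to Farey sequence: a unification of one-parameter scenarios. {\em Phys. Rev. A}, 41:4223--4235, 1990.
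\bibitem{SW01} P.~Szmolyan and M.~Wechselberger. Canards in $\mathbb R^3$. {\em J. Differential Equations}, 177:419--453, 2001.
\bibitem{SW04} P.~Szmolyan and M.~Wechselberger. Relaxation oscillations in $\mathbb R^3$. {\em J. Differential Equations}, 200:69--104, 2004.
\bibitem{We} M.~Wechselberger. Existence and bifurcation of canards in $\mathbb R^3$ in the case of a folded node. {\em SIAM J. Appl. Dyn. Syst.}, 4:101--139, 2005.
\end{thebibliography}
\end{document}
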